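# Dimension formula and dimension gap for harmonic measure on non-autonomous polynomial Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lech and Zdunik computed the dimension of harmonic measure on the Julia sets of bounded, independent, typically fast escaping random quadratic systems. We compute its Hausdorff and packing dimensions for *every* sequence of monic polynomials of bounded degree whose coefficients satisfy a mild growth condition. No randomness, stationarity, hyperbolicity or critical escape is assumed. For bounded sequences, we prove that the Julia set has strictly larger dimension than its harmonic measure whenever the sequence stays away, on average, from an explicit family of power and Chebyshev type. For bounded ergodic systems, the two dimensions agree only when the Julia sets are circles or segments.

## 1. Introduction

### 1.1. Setting

Fix $d\ge2$. Let $\omega=(f_k)_{k\ge0}$ be a sequence of monic polynomials of degrees $2\le d_k\le d$, and let $\sigma$ be the shift. Write $\|f\|$ for the sum of the moduli of the coefficients of $f$. Put
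$$F_{k,n}=f_{n-1}\circ\dots\circ f_k,\quad D_{k,n}=\deg F_{k,n},\quad F_n=F_{0,n},\quad D_n=D_{0,n}.$$
If $\log\|f_k\|=O(k+1)$, one can define (see §2)
$$g_k=\lim_{n\to\infty}D_{k,n}^{-1}\log^+|F_{k,n}|,\quad K_k=\{g_k=0\},\quad J_k=\partial K_k,\quad \mu_k=\tfrac1{2\pi}\Delta g_k .$$
The set $J=J_0$ is the Julia set of $\omega$, and $\mu=\mu_0$ is its equilibrium (harmonic) measure. Counting critical points with multiplicity, set
$$\chi_k=\log d_k+\sum_{f_k'(c)=0}g_k(c),\qquad L_n=\sum_{k<n}\chi_k .$$

### 1.2. Previous results

For a constant sequence, $\dim_H\mu=\log d_0/\chi_0$ by Manning [Mn], Przytycki [Pr] and Mañé [Ma]. In that case Zdunik [Zd] proved that $\dim_H\mu<\dim_HJ$ unless the map is conjugate to a power map or to $\pm$ a Chebyshev polynomial.

For non-constant sequences, the best results I know are these.

* Lech and Zdunik [LZ2] consider $f_k=z^2+c_k$ with $c_k$ bounded and i.i.d. They assume fast escape: $\mathbb P(g_0(0)<2^{-k})<e^{-\gamma k}$ for some $\gamma>0$. They prove that $\dim_H\mu=\log2/(\log2+\mathbb E g_0(0))$ almost surely.
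* If $K_0$ is connected, then $\dim_H\mu=1$ by Makarov's theorem [Mk].
* Batakis and Havard [BH] prove $\liminf$ and $\limsup$ formulas for the Hausdorff and packing dimensions of harmonic measure on non-autonomous conformal Cantor sets. They require uniform separation and contraction, so there are no critical points. Batakis and Zdunik [BZ] prove a dimension gap for a class of non-autonomous Cantor sets generated by similarities.
* Mayer, Skorulski and Urbański [MSU, Theorem 8.10] prove $\dim_HJ>1$ for nontrivial i.i.d. perturbations $z^d+c_k$ that are small enough to be uniformly expanding.
* Genes [Ge] and He [He] compute the dimension of the Green measure of a polynomial skew product of $\mathbb C^2$ whose fibre exponent dominates. There the fibre maps form a bounded stationary sequence driven by a polynomial.

### 1.3. New results

**Theorem A.** *Suppose that*
$$\sum_{k\ge0}\Big(\frac{\log\|f_k\|}{k+1}\Big)^2<\infty .\tag{1.1}$$
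*Then, for $\mu$-almost every $z$,*
$$\log\mu\big(B(z,e^{-L_n})\big)=-\log D_n+o(n).\tag{1.2}$$
*If the coefficients are bounded, the error is $o(\sqrt n\log n)$. The lower and upper local dimensions of $\mu$ are almost everywhere equal to, respectively,*
$$\dim_H\mu=\liminf_{n\to\infty}\frac{\log D_n}{L_n},\qquad \dim_P\mu=\limsup_{n\to\infty}\frac{\log D_n}{L_n}.\tag{1.3}$$

For example, for every bounded sequence $z^2+c_k$,
$$\dim_H\mu=\frac{\log2}{\log2+\limsup_n\frac1n\sum_{k<n}g_k(0)}.$$
A growth condition is needed. In §7 we show that (1.3) can fail under exponential growth of arbitrarily small rate.

Call $\omega$ **exceptional** if there are $a_k,\lambda_k\in\mathbb C$ such that, for all $k$,
$$f_k\Big(a_k+x+\frac{\lambda_k}{x}\Big)\equiv a_{k+1}+x^{d_k}+\frac{\lambda_{k+1}}{x^{d_k}}.\tag{1.4}$$
This forces $\lambda_{k+1}=\lambda_k^{d_k}$. The case $\lambda_k=0$ gives power maps, and $\lambda_k\neq0$ gives Chebyshev polynomials, in moving affine coordinates. A sequence $z^2+c_k$ is exceptional exactly when $c_k^2+2c_{k+1}=0$ for all $k$.

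**Theorem B.** *Let $\Gamma$ be a compact set of monic polynomials of degrees between $2$ and $d$. Let $\Phi:\Gamma^{\mathbb N}\to[0,\infty)$ be continuous and vanish on exceptional sequences. For each $\varepsilon_0>0$ there is $\eta>0$ such that every $\omega\in\Gamma^{\mathbb N}$ with*
$$\liminf_{n\to\infty}\frac1n\sum_{k<n}\Phi(\sigma^k\omega)\ge\varepsilon_0\tag{1.5}$$
*satisfies*
$$\dim_HJ\ge\dim_H\mu+\eta,\qquad \dim_PJ\ge\dim_P\mu+\eta .$$

For the maps $z^2+c_k$, one can take $\Phi=|c_0^2+2c_1|$.

**Corollary C.** *Let $(f_k)$ be a stationary ergodic random sequence.*

1. *If $\mathbb E\log\|f_0\|<\infty$, then almost surely $\mu$ is exact dimensional and*
$$\dim\mu=\frac{\mathbb E\log d_0}{\mathbb E\log d_0+\mathbb E\sum_{f_0'(c)=0}g_0(c)} .$$
2. *If $\|f_0\|$ is bounded, then either $\dim_HJ>\dim\mu$ almost surely, or almost surely the sequence is exceptional and $J$ is a circle or a segment. For $z^2+c_k$ with $c_k$ i.i.d., the second case occurs only for $c_k\equiv0$ and $c_k\equiv-2$.*

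Part 1 removes independence, fast escape, boundedness and the restriction to degree two from the main theorem of [LZ2]. Part 2 extends the polynomial case of Zdunik's theorem to all bounded ergodic systems.

The uniformity of $\eta$ has a further consequence. Let the $c_k$ be independent and uniform in $B(0,R)$, with $1/4\le R\le1$. Then $\mathbb E|c_0^2+2c_1|\ge\mathbb E|2c_1|\geq 1/3$, so one $\eta$ serves for all these $R$. By [LZ2], $\dim\mu\to1$ as $R\downarrow1/4$. Hence, for $R$ slightly larger than $1/4$, the Julia set almost surely has dimension greater than $1$, although it is totally disconnected by [LZ1].

### 1.4. Sources of the methods

We use Gordin's martingale decomposition [Go], which Bayraktar [Ba] applied to non-autonomous holomorphic dynamics. We count inverse branches as in [Ly] and [BD]. The alternative between a dimension gap and a cohomological equation comes from [Zd].

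Without periodic points or expansion, both sides of that alternative need different proofs. We solve the equation by a martingale argument for second-order jets, followed by a quasi-analyticity argument in the spirit of Gonchar's work on rapid rational approximation. We obtain the gap by slightly biasing the choice of preimages.

## 2. Basic estimates

### 2.1. Potentials

Fix numbers $b_k$ such that
$$e^{b_k}\ge4\|f_k\|,\qquad b_{k+1}\le\tfrac{11}{10}b_k .$$
In particular $b_k>1$. For bounded sequences we take $b_k$ constant. Otherwise we take $b_k=\sup_{j\ge0}(10/11)^j\log(4\|f_{k+j}\|)$. Put $W_k=\{|z|\le e^{b_k}\}$. In §§2–3, constants $C$ depend only on $d$.

For $|z|\ge e^{b_k}$ we have $|f_k(z)/z^{d_k}-1|\le1/4$, hence $|f_k(z)|\ge|z|^{11/10}$. Therefore $f_k^{-1}(W_{k+1})\subset W_k$, and $\big|\log^+|f_k|-d_k\log^+|z|\big|\le Cb_k$ on $\mathbb C$. By telescoping, the limit defining $g_k$ is uniform, and
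$$\big|g_k-\log^+|z|\big|\le Cb_k,\qquad g_{k+1}\circ f_k=d_kg_k,\qquad K_k\subset W_k .\tag{2.1}$$
The function $g_k$ is continuous and subharmonic. It is harmonic where it is positive, and equals $\log|z|+o(1)$ at infinity. Thus it is the Green function of $\mathbb C\setminus K_k$, and
$$g_k(a)=\int\log|z-a|\,d\mu_k(z),\qquad \chi_k=\int\log|f_k'|\,d\mu_k\in[\log2,\,Cb_k].$$

Define
$$\mathcal L_k\psi(w)=\frac1{d_k}\sum_{f_k(z)=w}\psi(z),$$
where preimages are always counted with multiplicity. By (2.1), $\int\psi\,d\mu_k=\int\mathcal L_k\psi\,d\mu_{k+1}$.

We use the kernels
$$\ell(z,a)=\log^+\frac1{|z-a|},\qquad e_k(z,a)=\log|z-a|-g_k(a).$$
For $z\in W_k$ and any $a\in\mathbb C$, (2.1) gives
$$|e_k(z,a)|\le Cb_k+\ell(z,a).\tag{2.2}$$
Since $\prod_{f_k(z)=w}|z-a|=|w-f_k(a)|$, for $w\in W_{k+1}$ and $a\in\mathbb C$ we have
$$\mathcal L_k\big(e_k(\cdot,a)\big)(w)=d_k^{-1}e_{k+1}(w,f_k(a)),\tag{2.3}$$
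$$\sum_{f_k(z)=w}\ell(z,a)\le Cb_k+\ell(w,f_k(a)).\tag{2.4}$$
To check (2.4), note that the left side vanishes if $|a|>e^{b_k}+1$. Otherwise each term is at most $Cb_k-\log|z-a|$.

### 2.2. Weighted measures

A *system of weights* is a sequence of continuous functions $P_k:\mathbb C\to[3/4,5/4]$ with $\mathcal L_kP_k=1$. Theorem A uses only $P_k\equiv1$.

**Lemma 1.** *For every system of weights there are probability measures $\nu_k$ on $J_k$ such that*
$$\int\psi\,d\nu_k=\int\mathcal L_k(P_k\psi)\,d\nu_{k+1},\qquad \sup_{a\in\mathbb C}\|\ell(\cdot,a)\|_{L^3(\nu_k)}\le Cb_k .\tag{2.5}$$
*If $P_k\equiv1$, one can take $\nu_k=\mu_k$.*

*Proof.* Write $M(\rho)=\sup_a\|\ell(\cdot,a)\|_{L^3(\rho)}$. Start with a probability measure $\rho_N$ on $W_N$, and define $\rho_k$ for $k<N$ by the first relation in (2.5). We have $P_k/d_k\le5/8<(9/10)^3$. A sum of cubes of nonnegative numbers is at most the cube of their sum, so (2.4) gives
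$$M(\rho_k)\le\tfrac9{10}\big(Cb_k+M(\rho_{k+1})\big).$$
Since $\frac9{10}\cdot\frac{11}{10}<1$, a bound $M(\rho_N)\le Cb_N$ implies $M(\rho_k)\le C'b_k$ for all $k\le N$. Such a bound passes to weak limits, by lower semicontinuity of $\ell$.

First take $P_k\equiv1$ and let $\rho_N$ be normalized length on the unit circle. The potential of $\rho_k$ is $D_{k,N}^{-1}\log^+|F_{k,N}|$, so $\rho_k\to\mu_k$ as $N\to\infty$. This proves the bound for $\mu_k$. For general weights, start with $\rho_N=\mu_N$ and take weak limits along a diagonal subsequence. ∎

In particular, $\nu_k$ has no atoms, and
$$\nu_k(B(a,r))\le C\Big(\frac{b_k}{\log(1/r)}\Big)^3\qquad(0<r<1).\tag{2.6}$$

Put $\nu=\nu_0$, and regard $z_k=F_k(z)$ as random variables under $\nu$. Then $z_k$ has law $\nu_k$, and
$$\mathbb E[\psi(z_k)\mid z_{k+1}]=\mathcal L_k(P_k\psi)(z_{k+1}).$$
For the rest of this section, $(s_n)$ is a positive nondecreasing sequence with
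$$\sum_n(b_n/s_n)^2<\infty.\tag{2.7}$$

**Lemma 2.** *If $\|\psi_k\|_{L^2(\nu_k)}=O(b_k)$, then $\nu$-almost surely $\psi_n(z_n)=o(s_n)$ and*
$$\sum_{k<n}\big(\psi_k(z_k)-\mathbb E[\psi_k(z_k)\mid z_{k+1}]\big)=o(s_n).$$

*Proof.* The first claim follows from $\sum_n\mathbb E\psi_n(z_n)^2/s_n^2<\infty$. Let $X_k$ be the summands in the second claim. The $\sigma$-algebras generated by the $z_k$ decrease, so the $X_k$ are orthogonal and $S=\sum X_k/s_k$ converges in $L^2$. Its tails $\sum_{k\ge n}X_k/s_k=\mathbb E[S\mid z_n]$ form a reverse martingale. Hence the series converges almost surely, and Kronecker's lemma applies. ∎

**Lemma 3.** *Let $\varepsilon>0$ and $r_n=e^{-\varepsilon s_n}$. For $\nu$-almost every $z$ and all large $n$, the map $F_n$ has a holomorphic inverse branch $\phi$ on $B(z_n,2r_n)$ with $\phi(z_n)=z$. It satisfies*
$$B\Big(z,\frac{r_n}{4|F_n'(z)|}\Big)\subset\phi\big(B(z_n,r_n)\big)\subset B\Big(z,\frac{4r_n}{|F_n'(z)|}\Big).\tag{2.8}$$

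*Proof.* Take $n$ so large that $x=b_n/(\varepsilon s_n)\le1/4$, and let $m=\lceil1/x\rceil$. Let $V$ consist of the points $F_{k,n}(c)$ with $f_k'(c)=0$ and $\max(0,n-m)\le k<n$. By (2.6), the disc $B(z_n,2r_n)$ meets $V$ with probability at most $Cmx^3\le C'x^2$.

Condition on $z_n=w$, where $B=B(w,2r_n)$ misses $V$. If the required branch does not exist, take the largest $k$ for which $F_{k,n}$ has no inverse branch on $B$ sending $w$ to $z_k$. Then $F_{k+1,n}$ has an inverse branch $\phi$ on $B$ with $\phi(w)=z_{k+1}$. The simply connected set $\phi(B)$ must contain a critical value of $f_k$, and this forces $k<n-m$.

Distinct inverse branches have disjoint images. So for each $k$ there are at most $d-1$ such branches $\phi$. Each $\phi(w)$ is a simple preimage of $w$, and has conditional probability at most $(5/8)^{n-k-1}$. The conditional probability of failure is therefore at most $C(5/8)^m\le C'x^2$.

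The Borel–Cantelli lemma and (2.7) now give the branches. The inclusions (2.8) are Koebe's one-quarter and growth theorems. ∎

### 2.3. An explicit martingale decomposition

For a finite signed measure $\alpha$ on $\mathbb C$, with total variation $\|\alpha\|$, put
$$U_k\alpha(z)=\int e_k(z,a)\,d\alpha(a).$$
Then $\int U_k\alpha\,d\mu_k=0$. By (2.2) and Lemma 1, $\|U_k\alpha\|_{L^3(\nu_k)}\le Cb_k\|\alpha\|$. Also $(U_{k+1}\alpha)\circ f_k=U_k(f_k^*\alpha)$, where $f_k^*\delta_w=\sum_{f_k(a)=w}\delta_a$.

Given measures $\alpha_k$ and $\beta_0$ of total variation at most $A$, define
$$\beta_{k+1}=d_k^{-1}(f_k)_*(\alpha_k+\beta_k),\qquad v_k=U_k(\alpha_k+\beta_k)-(U_{k+1}\beta_{k+1})\circ f_k .\tag{2.9}$$
Then $\|\beta_k\|\le A$, and $\mathcal L_kv_k=0$ by (2.3). Telescoping and Lemma 2 give, $\nu$-almost surely,
$$\sum_{k<n}U_k\alpha_k(z_k)=\sum_{k<n}v_k(z_k)+U_n\beta_n(z_n)-U_0\beta_0(z)=\sum_{k<n}v_k(z_k)+o(s_n).\tag{2.10}$$

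Finally, let $\gamma_{k,0}=\sum_{f_k'(c)=0}\delta_c$. Then $U_k\gamma_{k,0}=\log|f_k'|-\chi_k$.

## 3. Proof of Theorem A

Take $P_k\equiv1$. In the bounded case let $s_n=\sqrt{n+1}\log(n+2)$, which satisfies (2.7). In the general case let $s_n=n+1$. Then (2.7) follows from (1.1) and Minkowski's inequality, because
$$\frac{b_k}{k+1}\le\sum_{j\ge0}\Big(\frac{10}{11}\Big)^j(j+1)\frac{\log(4\|f_{k+j}\|)}{k+j+1}.$$

Apply (2.10) with $\alpha_k=\gamma_{k,0}$ and $\beta_0=0$. Since $\mathbb E[v_k(z_k)\mid z_{k+1}]=0$, Lemma 2 gives
$$\log|F_n'(z)|=L_n+o(s_n)\quad\text{for $\mu$-a.e. }z.\tag{3.1}$$

Fix $0<\varepsilon<1/6$ and let $r_n=e^{-\varepsilon s_n}$. Cover $W_n$ by $Ce^{2b_n}r_n^{-2}$ sets of diameter less than $r_n$. This shows that
$$\mu_n\{w:\mu_n(B(w,r_n))<r_n^3\}\le Ce^{2b_n}r_n .$$
The right side is summable, since $b_n=o(s_n)$. So for almost every $z$ and all large $n$, the branch in Lemma 3 satisfies
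$$\frac{r_n^3}{D_n}\le\mu\big(\phi(B(z_n,r_n))\big)=\frac{\mu_n(B(z_n,r_n))}{D_n}\le\frac1{D_n}.\tag{3.2}$$

By (3.1), $4r_n/|F_n'(z)|\le e^{-L_n}$ for large $n$. Hence (2.8) and (3.2) give
$$\mu(B(z,e^{-L_n}))\ge e^{-3\varepsilon s_n}/D_n .$$

For the opposite bound, put $m=n-\lceil3\varepsilon s_n\rceil$, which tends to infinity with $n$. We have $L_n-L_m\ge(n-m)\log2\ge2\varepsilon s_m$. Thus $e^{-L_n}\le r_m/(4|F_m'(z)|)$ for large $n$, and
$$\mu(B(z,e^{-L_n}))\le1/D_m\le d^{\,3\varepsilon s_n+1}/D_n .$$
Letting $\varepsilon\to0$ along a sequence proves (1.2) with error $o(s_n)$.

Since $L_n\ge n\log2$ and $L_{n+1}-L_n\le Cb_n=o(n)$, local dimensions can be computed along the radii $e^{-L_n}$. They are therefore almost everywhere the two limits in (1.3). Almost everywhere constant lower and upper local dimensions equal the Hausdorff and packing dimensions of the measure [Fa, Chapter 10]. ∎

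## 4. Rigidity

In §§4–5 we work on the compact space $X=\Gamma^{\mathbb Z}$ of two-sided sequences. We take $e^{b_k}=R:=4\max_{f\in\Gamma}\|f\|$ and write $W=W_k$. Constants may depend on $\Gamma$. The function $g_0(z)$ is jointly continuous in $(\omega,z)$, so $\mu_0$ depends weakly continuously on $\omega$.

For $k\in\mathbb Z$ and $i\ge0$, define
$$\gamma_{k,i}=D_{k-i,k}^{-1}(F_{k-i,k})_*\gamma_{k-i,0},\qquad \tau_k=\sum_{i\ge1}\gamma_{k,i}.$$
For $i\ge1$ the mass of $\gamma_{k,i}$ is $D_{k-i+1,k}^{-1}-D_{k-i,k}^{-1}$. Hence $\tau_k$ is a purely atomic probability measure. Put
$$\kappa_{k,i}=\gamma_{k,i}-f_k^*\gamma_{k+1,i+1},\qquad \kappa_k=\sum_{i\ge0}\kappa_{k,i}=\gamma_{k,0}+\tau_k-f_k^*\tau_{k+1},\qquad u_k=U_k\kappa_k .$$
Since $\gamma_{k+1,i+1}=d_k^{-1}(f_k)_*\gamma_{k,i}$, we have
$$(f_k)_*\kappa_{k,i}=0,\qquad\|\kappa_{k,i}\|\le2d\,2^{-i}.$$
Both $\gamma_{k,i}$ and $\kappa_{k,i}$ are supported on $V_{k,i}=f_k^{-1}(\operatorname{supp}\gamma_{k+1,i+1})$, which has at most $d^2$ points.

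The function $u_k$ is the function $v_k$ of (2.9) for $\alpha_k=\gamma_{k,0}$ and $\beta_k=\tau_k$. So, for every system of weights,
$$\mathcal L_ku_k=0,\qquad \log|F_n'(z)|=L_n+\sum_{k=0}^{n-1}u_k(z_k)+o(n)\quad\nu\text{-a.s.}\tag{4.1}$$

**Proposition 4.** *Let $\mathbb P$ be a shift-invariant probability measure on $X$. Suppose that, for $\mathbb P$-almost every $\omega$, the function $u_0$ vanishes $\mu_0$-almost everywhere. Then $\mathbb P$-almost every $\omega$ is exceptional.*

*Proof.* For integers $M\ge1$ let
$$G_{k,M}=\{z:\operatorname{dist}(z,V_{k,i})\ge e^{-\sqrt i}/M\text{ for all }i\ge0\}.$$
Call the points of $\bigcup_MG_{k,M}$ *good* (at time $k$). By (2.6) and Borel–Cantelli, $\mu_k$-almost every point is good. Lebesgue-almost every point is also good. At good points the integrals
$$q_k(z)=\int\frac{d\tau_k(a)}{z-a},\qquad p_k(z)=\int\frac{d\kappa_k(a)}{z-a},\qquad p_k'(z):=-\int\frac{d\kappa_k(a)}{(z-a)^2}$$
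converge absolutely. The definition of $\kappa_k$ gives, $\mu_k$-almost everywhere,
$$p_k=f_k''/f_k'+q_k-(q_{k+1}\circ f_k)f_k'.\tag{4.2}$$

For $y,z\in W\cap G_{k,M}$ we have the expansion
$$u_k(y)-u_k(z)=\operatorname{Re}\big[p_k(z)(y-z)+\tfrac12p_k'(z)(y-z)^2\big]+O_M(|y-z|^3).\tag{4.3}$$
Indeed, if $|y-a|,|z-a|\ge r$, the second-order Taylor remainder of $\log|\cdot-a|$ is at most $C|y-z|^3/r^3$. For $|y-z|\le r/2$ this is Taylor's theorem. Otherwise each term is separately bounded in this way, because $\big|\log|y-a|-\log|z-a|\big|\le|y-z|/r$. Now integrate in $a$, using $\sum_i2^{-i}e^{3\sqrt i}<\infty$.

Choose $\omega$ according to $\mathbb P$, and $w=z_0$ according to $\mu_0$. For $j\ge1$, choose $z_{-j}$ uniformly among the preimages of $z_{-j+1}$ under $f_{-j}$. Given $\omega$, the point $z_{-j}$ has law $\mu_{-j}$, and the process $(\sigma^{-j}\omega,z_{-j})_{j\ge0}$ is stationary.

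Almost surely $F_{-j,0}$ has a local inverse $\phi_j$ with $\phi_j(w)=z_{-j}$. Its derivatives are evaluated at $w$ below. For $j\ge0$, set
$$Y_j=p_{-j}(z_{-j})\phi_j',\qquad Z_j=p_{-j}'(z_{-j})(\phi_j')^2+p_{-j}(z_{-j})\phi_j'' .$$

**Step 1. Conditionally on $(\omega,w)$, the sums $\sum_{j=1}^nY_j$ form a martingale converging in $L^1$ and almost surely. Moreover $\phi_j'\to0$ almost surely.**

Let $w\in J_0\cap G_{0,M}$, $j\ge1$, $i\ge0$ and $a\in V_{-j,i}$. Put $F=F_{-j,0}$ and $r=e^{-\sqrt{i+j}}/(2M)$. The point $F(a)$ and the critical values of $F$ belong to $\bigcup_{l\le i+j}V_{0,l}$. They therefore lie outside $B(w,2r)$. So all $\deg F\ge2^j$ inverse branches exist on $B=B(w,r)$, and their images are disjoint.

Let $\Lambda\ge1$ be a common Lipschitz constant on $B(0,R+2)$ for the maps in $\Gamma$. A point $z\in F^{-1}(B)$ and its first $j$ iterates lie in $B(0,R+1)$. If $|z-a|<r\Lambda^{-j}$, induction would give $|F(z)-F(a)|<r$, which is impossible. The sub-mean value inequality and a change of variables now give
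$$\sum_\phi\Big|\frac{\phi'(w)}{\phi(w)-a}\Big|^2\le\frac1{\pi r^2}\int_{F^{-1}(B)}\frac{dA(z)}{|z-a|^2}\le\frac C{r^2}\Big(j+\log\frac1r\Big),$$
where the sum is over all inverse branches. By Cauchy–Schwarz,
$$\mathbb E\big[|Y_j|\,\big|\,\omega,w\big]\le C_M\sum_{i\ge0}2^{-i}2^{-j/2}e^{\sqrt{i+j}}\sqrt{i+j}.$$
This is summable in $j$. The same area estimate without the denominator gives $\mathbb E[|\phi_j'|^2\mid\omega,w]\le C_M2^{-j}e^{2\sqrt j}$. Hence $\phi_j'\to0$ almost surely.

For the martingale property, differentiate $\prod_{f_k(z)=y}(a-z)=f_k(a)-y$ logarithmically in $y$, and integrate in $a$. For $\mu_{k+1}$-almost every $y$ this gives
$$\sum_{f_k(z)=y}\frac{p_k(z)}{f_k'(z)}=\int\frac{d\kappa_k(a)}{y-f_k(a)}=0,$$
because $(f_k)_*\kappa_k=0$. Since $\phi_j'=\phi_{j-1}'/f_{-j}'(z_{-j})$, the $Y_j$ with $j\ge1$ are martingale differences.

**Step 2. Almost surely $p_0(w)=0$.**

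Fix $n\ge1$ and write $F=F_{-n,0}$. By invariance of $\mathbb P$, for almost every $\omega$ the sets
$$E_M=\{y\in J_{-n}\cap G_{-n,M}:\ F(y)\in G_{0,M},\ u_{-n}(y)=u_0(F(y))=0\}$$
cover $\mu_{-n}$-almost every point. Each $E_M$ has at most countably many isolated points. So almost surely $z_{-n}$ is a non-isolated point of some $E_M$.

Let $y\to z_{-n}$ in this set, and put $x=F(y)-w$, so that $y=\phi_n(w+x)$. By (4.3), along one and the same sequence of nonzero $x\to0$,
$$\operatorname{Re}\big(Y_0x+\tfrac12Z_0x^2\big)=O(|x|^3),\qquad \operatorname{Re}\big(Y_nx+\tfrac12Z_nx^2\big)=O(|x|^3).$$

Work on the event $Y_0=p_0(w)\ne0$. The first relation says that $\zeta=Y_0x+\frac12Z_0x^2$ has the form $\mathrm i\xi+O(|\xi|^3)$, with $\xi$ real and $|\xi|\asymp|x|$. With $\theta=Y_n/Y_0$, we have
$$Y_nx+\tfrac12Z_nx^2=\theta\zeta+\frac{Z_n-\theta Z_0}{2Y_0^2}\,\zeta^2+O(|\zeta|^3).$$
Take real parts and compare the terms of order $\xi$ and $\xi^2$. We obtain
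$$\frac{Y_n}{Y_0}\in\mathbb R,\qquad\text{and}\qquad \operatorname{Re}\Big[\frac1{Y_0}\Big(\frac{Z_n}{Y_n}-\frac{Z_0}{Y_0}\Big)\Big]=0\quad\text{if }Y_n\ne0.\tag{4.4}$$

Since $\phi_{j-1}=f_{-j}\circ\phi_j$, identity (4.2) telescopes to
$$\sum_{j=1}^nY_j=-\frac{\phi_n''}{\phi_n'}+q_{-n}(z_{-n})\phi_n'-q_0(w).$$
When $Y_n\ne0$, put $H_n=(q_{-n}+p_{-n}'/p_{-n})(z_{-n})$. The right side is then
$$H_n\phi_n'-H_0-\Big(\frac{Z_n}{Y_n}-\frac{Z_0}{Y_0}\Big).$$
Divide by $Y_0$ and take real parts. By (4.4),
$$\frac1{Y_0}\sum_{j=1}^nY_j=\operatorname{Re}\frac{H_n\phi_n'-H_0}{Y_0}\qquad\text{whenever }Y_n\ne0 .$$

By Poincaré recurrence, almost surely on $\{Y_0\ne0\}$ there is an infinite sequence of indices $n$ along which $Y_n\ne0$ and $H_n$ is bounded. Step 1 then gives
$$\sum_{j\ge1}Y_j=-Y_0\operatorname{Re}(H_0/Y_0).$$
This value depends only on $(\omega,w)$. A martingale that converges in $L^1$ to a constant is constant. Hence $Y_j=0$ for all $j\ge1$, which contradicts the recurrence. So $\{Y_0\ne0\}$ has probability zero.

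**Step 3. If $p_0=0$ $\mu_0$-almost everywhere, then $\kappa_0=0$.**

Suppose $\kappa_0\ne0$. The function $p_0$ is locally integrable and $\bar\partial p_0=\pi\kappa_0$. So $p_0\ne0$ on a set of positive area.

Let $h_n(z)=\sum_{i<n}\int(z-a)^{-1}d\kappa_{0,i}(a)$, a rational function of degree at most $d^2n$. At every good point, for large $n$,
$$|p_0-h_n|\le C_M\sum_{i\ge n}2^{-i}e^{\sqrt i}\le e^{-n/2}.$$
Choose a smooth function $\Theta$ with values in $[0,1]$, equal to $1$ on $[-\infty,-1/2]$ and to $0$ on $[-1/4,\infty]$. The functions $\psi_n=\Theta(\frac1n\log|h_n|)$ are smooth on $\mathbb C$. At good points they converge to the indicator of $\{p_0=0\}$. The change of variables $\zeta=h_n(z)$ gives
$$\int_{\mathbb C}|\nabla\psi_n|^2dA\le\frac{C\deg h_n}{n^2}\int_{e^{-n/2}<|\zeta|<e^{-n/4}}\frac{dA(\zeta)}{|\zeta|^2}\le C' .$$
So $\psi_n$ converges weakly in $W^{1,2}_{\rm loc}(\mathbb C)$ to that indicator. An indicator function in this space is constant almost everywhere. Here the constant is $0$, since $p_0\ne0$ on a set of positive area.

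The locally bounded subharmonic function $g_0$ belongs to $W^{1,2}_{\rm loc}$. If $\vartheta\in C_c^\infty(\mathbb C)$ equals $1$ on $W$, then
$$\int\psi_n\,d\mu_0=-\frac1{2\pi}\int\nabla(\vartheta\psi_n)\cdot\nabla g_0\,dA\longrightarrow0 .$$
But $\psi_n\to1$ $\mu_0$-almost everywhere. This is a contradiction.

**Step 4. Classification.**

By Steps 2 and 3 and invariance, almost surely $\kappa_k=0$ for all $k\in\mathbb Z$. Pointwise this means
$$1-\tau_k\{z\}=(\deg_zf_k)\big(1-\tau_{k+1}\{f_k(z)\}\big).$$
Suppose $\tau_n$ has an atom of mass less than $1/2$. The left side above is at most $1$, so all preimages of this atom under $F_{k,n}$ are simple and have the same mass. This is impossible when $D_{k,n}$ is large.

Thus every atom has mass at least $1/2$, and $2\tau_k$ is the zero divisor of a quadratic polynomial $Q_k(z)=(z-a_k)^2-4\lambda_k$. The equation $\kappa_k=0$ becomes an identity of monic polynomials:
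$$Q_{k+1}\circ f_k=Q_k\cdot(f_k'/d_k)^2 .\tag{4.5}$$

For large $x$, write
$$z=a_k+x+\lambda_k/x,\qquad f_k(z)=a_{k+1}+y+\lambda_{k+1}/y,$$
where $y=y(x)\sim x^{d_k}$ is holomorphic. Then $Q_k(z)=(x-\lambda_k/x)^2$ and $Q_{k+1}(f_k(z))=(y-\lambda_{k+1}/y)^2$. Differentiation gives
$$f_k'(z)(x-\lambda_k/x)=(y-\lambda_{k+1}/y)\,xy'/y .$$
So (4.5) reads $(xy'/y)^2=d_k^2$. Hence $y=x^{d_k}$, which is (1.4). ∎

## 5. Proof of Theorem B

We first show that weights close to $1$ change time averages only slightly.

**Lemma 5.** *Suppose $|P_k-1|\le t\le1/4$ and $\|\alpha_k\|\le A$. Then, $\nu$-almost surely,*
$$\text{(a)}\quad\limsup_n\frac1n\sum_{k<n}|U_k\alpha_k(z_k)|\le CA,\qquad \text{(b)}\quad\limsup_n\frac1n\Big|\sum_{k<n}U_k\alpha_k(z_k)\Big|\le CAt .$$
*The constant $C$ depends only on $\Gamma$.*

Here and below, sums over $k<n$ start at $k=0$.

*Proof.* We may assume $A=1$. Define positive measures by $\rho_0=|\alpha_0|$ and $\rho_{k+1}=|\alpha_{k+1}|+\frac58(f_k)_*\rho_k$. Their masses are at most $8/3$. Put
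$$S_k=\int\ell(z_k,a)\,d|\alpha_k|(a),\qquad T_k=\int\ell(z_k,a)\,d\rho_k(a).$$
By (2.4), $\mathbb E[T_k\mid z_{k+1}]\le C+T_{k+1}-S_{k+1}$. Summing, and using Lemmas 1 and 2, we get
$$\sum_{k=1}^nS_k\le Cn+T_n+\sum_{k<n}\big(T_k-\mathbb E[T_k\mid z_{k+1}]\big)=Cn+o(n).$$
With (2.2), this proves (a).

For (b), take $v_k$ from (2.9) with $\beta_0=0$. We have $\mathbb E[(v_k/P_k)(z_k)\mid z_{k+1}]=\mathcal L_kv_k(z_{k+1})=0$. By Lemma 2,
$$\sum_{k<n}v_k(z_k)=\sum_{k<n}\big((1-1/P_k)v_k\big)(z_k)+o(n).$$
Here $|1-1/P_k|\le2t$. Part (a), applied to the two terms of $v_k$, gives $\limsup\frac1n\sum_{k<n}|v_k(z_k)|\le C$. Now use (2.10). ∎

**Step 1. A uniform lower bound for the fluctuation.**

Write $x^-=\max(-x,0)$, and define on $X$
$$\Psi(\omega)=\int\min(1,u_0^-)^2\,d\mu_0 .$$
Since $u_0$ has mean zero, $\Psi(\omega)=0$ only if $u_0=0$ $\mu_0$-almost everywhere.

For $N\ge1$, put $u_k^N=U_k\big(\sum_{i<N}\kappa_{k,i}\big)$ and $V_k^N=\bigcup_{i<N}V_{k,i}$. Define
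$$\varphi_k(z)=\min\big\{1,\ (u_k^N(z))^-,\ e^N\operatorname{dist}(z,V_k^N)\big\},$$
with $\varphi_k=0$ on $V_k^N$. This function is jointly continuous in $(\omega,z)$, and
$$0\le\varphi_k\le1,\qquad\varphi_ku_k^N\le-\varphi_k^2\quad\text{off }V_k^N .\tag{5.1}$$
We have $\|u_0-u_0^N\|_{L^1(\mu_0)}\le C2^{-N}$. By (2.6), the $e^{-N}$-neighbourhood of $V_0^N$ has $\mu_0$-measure at most $CN^{-2}$. Therefore
$$\Big|\int\varphi_0^2\,d\mu_0-\Psi(\omega)\Big|\le CN^{-2}\qquad(\omega\in X).\tag{5.2}$$
In particular $\Psi$ is continuous, being a uniform limit of continuous functions.

Extend the sequence $\omega$ of Theorem B arbitrarily to negative times. Let $\mathcal M$ be the compact set of invariant probability measures on $X$ with $\int\Phi\,d\mathbb P\ge\varepsilon_0$. By (1.5), it contains every limit point of $\frac1n\sum_{k<n}\delta_{\sigma^k\omega}$.

By Proposition 4, $\int\Psi\,d\mathbb P>0$ for all $\mathbb P\in\mathcal M$. Write the minimum of these integrals as $6\delta$. Then $0<\delta\le1/6$, the number $\delta$ depends only on $\Gamma,\Phi,\varepsilon_0$, and
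$$\liminf_n\frac1n\sum_{k<n}\Psi(\sigma^k\omega)\ge6\delta .\tag{5.3}$$

**Step 2. The biased measure.**

Fix $N$ so large that the error in (5.2) is at most $\delta$, and that Lemma 5(a) gives, for every system of weights,
$$\limsup_n\frac1n\sum_{k<n}|u_k-u_k^N|(z_k)\le\delta\quad\nu\text{-a.s.}\tag{5.4}$$
For a small $t\in(0,1/4]$, use the weights
$$P_k=1+t\big(\varphi_k-(\mathcal L_k\varphi_k)\circ f_k\big).$$
They satisfy $\mathcal L_kP_k=1$ and $|P_k-1|\le t$.

The functions $\varphi_0^2|_W$, for $\omega\in X$, form a compact subset of $C(W)$. So each $\varphi_k^2$ is within $\delta/4$ on $W$ of a member $\psi$ of a fixed finite subset of $C_c^\infty(\mathbb C)$. For such $\psi$,
$$\psi-\int\psi\,d\mu_k=U_k\Big(\frac1{2\pi}\Delta\psi\,dA\Big).$$
By Lemma 5(b), (5.2) and (5.3), $\nu$-almost surely
$$\liminf_n\frac1n\sum_{k<n}\varphi_k(z_k)^2\ge5\delta-\frac\delta2-C't\ge4\delta ,\tag{5.5}$$
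provided $t$ is small enough. The threshold depends only on $\Gamma,\Phi,\varepsilon_0$.

**Step 3. The exponent drops to first order in $t$, and the entropy only to second order.**

Since $\mathcal L_ku_k=0$, we have $\mathcal L_k(P_ku_k)=t\mathcal L_k(\varphi_ku_k)$. Thus $(u_k-t\varphi_ku_k/P_k)(z_k)$ has conditional mean zero given $z_{k+1}$. By (5.1),
$$\varphi_ku_k/P_k\le-\tfrac45\varphi_k^2+\tfrac43|u_k-u_k^N| .$$
Combining Lemma 2 with (4.1), (5.4) and (5.5), we get
$$\limsup_n\frac{\log|F_n'(z)|-L_n}{n}\le t\Big(-\frac{16}5+\frac43\Big)\delta<-t\delta\quad\nu\text{-a.s.}\tag{5.6}$$

On the other hand,
$$\mathcal L_k(P_k\log P_k)\le\mathcal L_k\big(P_k(P_k-1)\big)=\mathcal L_k\big((P_k-1)^2\big)\le t^2 .$$
So Lemma 2 gives, $\nu$-almost surely and for all large $n$,
$$\sum_{k<n}\log P_k(z_k)\le2t^2n .\tag{5.7}$$

**Step 4. Conclusion.**

Put $B_n(z)=B(z,e^{-L_n+t\delta n/2})$. Apply Lemma 3 with $s_n=n+1$ and $\varepsilon=t\delta/4$. Together with (5.6), it shows that $F_n$ is injective on $B_n(z)$ for $\nu$-almost every $z$ and all large $n$.

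Choose $n_0$ and a Borel set $E\subset J$ with $\nu(E)>0$ on which this injectivity and (5.7) hold for all $n\ge n_0$. For $z\in E$ and $n\ge n_0$, iterating (2.5) gives
$$\nu(E\cap B_n(z))=\int\frac1{D_n}\sum_{\substack{F_n(y)=w\\ y\in E\cap B_n(z)}}\ \prod_{k<n}P_k(F_k(y))\,d\nu_n(w)\le\frac{e^{2t^2n}}{D_n}.$$

The radii of the balls $B_n(z)$ decrease to zero, and consecutive radii have bounded ratio. So at every point of $E$, the lower and upper local dimensions of $\nu|_E$ are at least, respectively, the $\liminf$ and the $\limsup$ of
$$\frac{\log D_n-2t^2n}{L_n-t\delta n/2}=x_n+\frac{(x_nt\delta/2-2t^2)\,n}{L_n-t\delta n/2},\qquad x_n=\frac{\log D_n}{L_n}.$$
Since $L_n\le Cn$, we have $x_n\ge c>0$, where $c$ depends only on $\Gamma$. Take $t\le c\delta/8$ as well. Then the last fraction is at least $\eta:=2t^2/C$.

If a finite measure charges a set and has lower (respectively upper) local dimension at least $s$ at each of its points, then the set has Hausdorff (respectively packing) dimension at least $s$ [Fa, Proposition 2.3]. Together with (1.3), this proves Theorem B. ∎

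## 6. Proof of Corollary C

**Part 1.** For $x\ge0$ we have $\sum_{k\ge1}\min(1,x^2/k^2)\le Cx$. By stationarity,
$$\mathbb E\sum_{k\ge0}\min\Big\{1,\Big(\frac{\log\|f_k\|}{k+1}\Big)^2\Big\}\le C\,\mathbb E\log\|f_0\|<\infty .$$
So (1.1) holds almost surely. Also $\chi_0\le C\sum_j(10/11)^j\log(4\|f_j\|)$, so $\chi_0$ is integrable. Apply Birkhoff's theorem to $\log D_n$ and $L_n$ in Theorem A.

**Part 2.** Let $\Gamma$ consist of all monic polynomials of degrees between $2$ and $d$ with $\|f\|\le A$, where $A$ bounds $\|f_0\|$. Comparing the coefficients of $x^{d_k-1}$ and $x^{d_k-2}$ in (1.4) expresses $a_k$ and $\lambda_k$ as continuous functions of $(f_k,f_{k+1})$. Hence the exceptional sequences form a closed subset of $\Gamma^{\mathbb N}$. Let $\Phi$ be the distance to this set in a metric for the product topology.

If $\mathbb E\Phi>0$, Birkhoff's theorem and Theorem B give the gap.

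Otherwise the sequence is almost surely exceptional. The sequence $(\lambda_n)$ is stationary and $|\lambda_n|=|\lambda_0|^{D_n}$, so recurrence forces $|\lambda_0|\in\{0,1\}$. The $a_n$ are bounded, and
$$F_n(a_0+x+\lambda_0/x)=a_n+x^{D_n}+\lambda_nx^{-D_n}.$$
Hence $J=\{a_0+x+\lambda_0/x:|x|=1\}$, which is a circle or a segment.

In the i.i.d. quadratic case, $c_1=-c_0^2/2$ is independent of $c_0$. It is therefore a constant $c$ with $c=-c^2/2$, that is, $c\in\{0,-2\}$. ∎

## 7. Exponential growth cannot be allowed

**Proposition 6.** *For every $a>0$ there is a sequence $z^2+c_k$ with $|c_k|\le e^{2ak}$ such that*
$$\dim_H\mu\le\frac{\log2}{\log2+2a}<\frac{\log2}{\log2+a}=\liminf_n\frac{\log D_n}{L_n}.$$

*Proof.* Take $n_1$ large, and let $n_1<n_2<\cdots$ increase sufficiently fast. Put $T_j=e^{an_j}$, $c_{n_j-1}=T_j$ and $c_{n_j}=-T_j^2$. Let all other $c_k$ be zero.

Apply (2.1), where $b_k=O(k+1)$, at the end of each block of zeros, and pull back along the block. This gives $\big|g_{n_j+1}-\log^+|z|\big|\le1/10$. Hence $K_{n_j+1}\subset B(0,2)$ and $|g_{n_j}(0)-an_j|\le1$.

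If $k$ is not one of the $n_j$, the orbit of $0$ started at time $k$ equals $T_j$ at the later times $n_j$, and equals $0$ at all other times. So $g_k(0)=0$. Therefore
$$L_n=n\log2+\sum_{n_j<n}\big(an_j+O(1)\big),$$
which gives the stated $\liminf$.

For $z\in J$ we have $|z_{n_j}^2-T_j^2|<2$. So $z_{n_j}$ lies within $2/T_j$ of $T_j$ or of $-T_j$. Given $z_{n_j+1}$, each sign has probability $1/2$. The events
$$A_j=\{z\in J:|z_{n_j}+T_j|<2/T_j\}$$
are therefore independent with probability $1/2$, and $\mu(\limsup_jA_j)=1$.

Write $n=n_j$ and $m=n_{j-1}+1$. Then $F_{m,n}(z)=z^{2^{n-m}}+T_j$. So $F_m(A_j)$ is covered by $2^{n-m}$ discs of diameter at most $C2^{m-n}T_j^{-2}$, all close to the unit circle.

The nonzero critical values of $F_m$ satisfy $g_m\ge2(an_1-1)$, so they have modulus greater than $3$. Near the unit circle, the inverse branches of $F_m$ therefore have derivatives bounded in terms of $n_1,\dots,n_{j-1}$ only. If the $n_j$ increase fast enough, $A_j$ is covered by $2^{n_j}$ sets of diameter at most
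$$\exp\big(-(\log2+2a-o(1))n_j\big).$$
Hence $\dim_H(\limsup_jA_j)\le\log2/(\log2+2a)$. ∎
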